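# Automatic smoothness of equivariant extensions of gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a principal bundle with semisimple structure group over a compact manifold $M$. We study central extensions of the identity component of its gauge group in the category of abstract groups. For $\dim M\ge2$ we show that such an extension is a Lie group extension whenever the action of ${\rm Aut}(P)$ lifts to it and is smooth on the kernel. No regularity of the cocycle is assumed. In particular, the corresponding abstract crossed modules are smooth. For the circle we show that the basic Kac–Moody group is universal among all abstract central extensions of the loop group which are invariant under reparametrization. Both results rest on a theorem of Steinberg type: the Schur multiplier of the simply connected gauge group is generated by commutators of Cartan-valued functions.

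*Keywords:* gauge group, central extension, crossed module, Schur multiplier, loop group, automatic smoothness

## Introduction

The extension theory of Eilenberg and MacLane [EML47] was carried over to Lie groups modeled on locally convex spaces by Neeb [Ne07]. For a connected Lie group, the Lie group extensions are those abstract extensions which have a factor system that is smooth near the identity. This paper asks when that smoothness is forced by the algebra.

We consider one of the main examples of [Ne07], the extension
$$\mathbf 1\to{\rm Gau}(P)\to{\rm Aut}(P)\to{\rm Diff}(M)_{[P]}\to\mathbf 1$$
of a principal $K$-bundle $P$ over a compact manifold $M$. We assume that $K$ is semisimple. Let $G$ be the identity component ${\rm Gau}(P)_0$ or its universal covering group.

In general $G$ has central extensions which are not Lie groups, such as those coming from $K_2(\mathbb C)$ (Example IV.6). The extensions of geometric interest have an additional property: ${\rm Aut}(P)$ acts on them, and it acts smoothly on their kernel, which is typically a quotient of $\Omega^1(M)/dC^\infty(M)$. Our main result says that this symmetry excludes all non-smooth extensions.

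**Theorem A.** *Let $\dim M\ge2$ and let $Z\hookrightarrow E\twoheadrightarrow G$ be a central extension of abstract groups. Suppose that the action of an open subgroup $A$ of ${\rm Aut}(P)$ on $G$ lifts to an action on $E$ by automorphisms.*

1. *If $Z$ is a Lie group on which $A$ acts smoothly, then $E$ has a unique Lie group structure making it a Lie group extension of $G$ by $Z$. The action of $A$ on $E$ is smooth.*
2. *If $A$ acts trivially on $Z$ and $G$ is simply connected, then the extension splits.*

Both assertions fail for the circle. We determine the failure exactly when the action on the kernel is trivial. Here and below, $H_2$ denotes the second integral homology of the underlying abstract group.

**Theorem B.** *Let $K$ be compact, simple and simply connected, and put $LK=C^\infty(\mathbb S^1,K)$. Then the basic central extension $\mathbb R/\mathbb Z\hookrightarrow\widehat{LK}\twoheadrightarrow LK$ induces an isomorphism*
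$$H_2(LK)_{{\rm Diff}_+(\mathbb S^1)}\cong\mathbb R/\mathbb Z .$$

This characterizes the Kac–Moody extension without any reference to topology.

The common source of both theorems is a statement that does not involve diffeomorphisms. Let $f,f'$ be functions supported in a chart with values in a Cartan subalgebra. Then $\exp f$ and $\exp f'$ commute in $G$. We call the commutator of their lifts to a central extension a *symbol*.

**Theorem C.** *If $G$ is simply connected, then $H_2(G)$ is generated by symbols. In particular, it is divisible.*

Section I introduces symbols and reduces splitting problems to charts. Section II is finite-dimensional. There we show that two nearby factorizations of an element of $K$ into elements of fixed conjugacy classes are connected by finitely many bending flows, with smoothly varying times. In Section III we let the times be functions on $M$. Each flow then changes the lifted product by one symbol, which leads to Theorem C. In Section IV we use diffeomorphisms to show that symbols depend smoothly on their arguments, and deduce Theorem A. Section V contains the proof of Theorem B. Three known facts are collected in an appendix.

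The smooth central extensions of gauge groups are well understood. Loop groups are treated in [PS86], current groups in [MN03] and general gauge groups in [NW09] and [JW13]. Their behavior under bundle automorphisms is studied in [Ne11] and [JN15]. These classifications concern smooth group cocycles or continuous Lie algebra cocycles.

On the abstract side, generation by symbols goes back to Steinberg and Matsumoto for split groups over fields ([Ste62], [Ma69]) and to Stein for semilocal rings [St73]. For non-split real Lie groups we refer to [SW77], [AD79] and [Sa86]. The divisibility in Theorem C yields, for gauge groups, the degree two case of Milnor's conjecture [Mil83] on Lie groups made discrete (Corollary III.3).

The flows we use are Goldman's twist flows [Go86], whose additive version is the bending of polygons [KM96]. Proving transitivity of such flows by symplectic duality is the method of [GX11]. Here it takes the place of a presentation by generators and relations, so that all real forms and all bundles are treated at once.

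Our results are confined to degree two. They say nothing about abstract extensions of ${\rm Diff}(M)$ itself. In particular, we do not decide whether the characteristic class of one of our crossed modules can vanish in abstract cohomology without vanishing in locally smooth cohomology.

## I. Abstract central extensions of gauge groups

In this section we fix notation and show that splitting is a local problem on $M$.

### Gauge groups with parameters

Throughout, $K$ is a finite-dimensional Lie group with semisimple Lie algebra $\mathfrak k$, and $M$ is a compact connected manifold without boundary of dimension $n\ge1$. The groups ${\rm Gau}(P)$ and ${\rm Aut}(P)$ are Fréchet–Lie groups, and the sequence in the introduction is a Lie group extension [Wo07]. In particular, ${\rm Aut}(P)$ acts smoothly on $G$.

The Lie algebra $\mathfrak g$ of $G$ consists of the smooth sections of the adjoint bundle ${\rm ad}\,P$. We fix a fiber norm and write $\|\cdot\|$ for the supremum norm. The exponential function maps small $\|\cdot\|$-balls diffeomorphically onto identity neighborhoods. For small $\xi,\eta$ we have
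$$\exp\xi\,\exp\eta=\exp(\xi*\eta),\tag{1.1}$$
where $*$ is the fiberwise Campbell–Hausdorff product. This also holds in the universal covering group, as one sees by lifting the path $t\mapsto\exp t\xi\exp t\eta$.

A *chart* is an open set $U\subseteq M$ together with a diffeomorphism $U\cong\mathbb R^n$ and a trivialization of $P$ over $U$. Compactly supported functions $U\to\mathfrak k$ are then elements of $\mathfrak g$.

**Definition I.1.** Let $W$ be a smooth manifold modeled on a locally convex space. We put $G_W:=C^\infty(W,G)$ and write $\mathfrak g_W$ for the space of smooth maps $\xi\colon W\to\mathfrak g$ with $\|\xi\|:=\sup_w\|\xi(w)\|<\infty$. The *support* of $\xi$ is the closure in $M$ of the union of the supports of the $\xi(w)$.

As $M$ is compact, elements of $\mathfrak g_W$ can be viewed as smooth maps $W\times M\to{\rm ad}\,P$, so smooth fiberwise operations can be applied to them. If $W$ is a point, we recover $G$ and $\mathfrak g$.

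### Commutators and symbols

Let $q\colon E\to G_W$ be a central extension of abstract groups with kernel $Z$. For $x,y\in G_W$, the commutator
$$(x,y):=\tilde x\tilde y\tilde x^{-1}\tilde y^{-1}\in E$$
does not depend on the lifts $\tilde x,\tilde y$. Neither does conjugation by $\tilde x$. We use the following elementary facts.

- (C1) For fixed $y$, the maps $x\mapsto(x,y)$ and $x\mapsto(y,x)$ are homomorphisms from the centralizer of $y$ to $Z$.
- (C2) Every automorphism $\varphi$ of $E$ with $\varphi(Z)=Z$ satisfies $\varphi(x,y)=(\varphi x,\varphi y)$. In particular, for commuting $x,y$ the element $(x,y)$ is unchanged by simultaneous conjugation.

**Definition I.2.** Let $U$ be a chart and $\mathfrak h\subseteq\mathfrak k$ a Cartan subalgebra. If $f,f'\in\mathfrak g_W$ are supported in $U$ and have values in $\mathfrak h$, we call
$$\{f,f'\}:=(\exp f,\exp f')\in Z$$
a *symbol over $U$*. By (C1), it is biadditive in $f$ and $f'$.

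We write $[\xi,\eta]_*:=\xi*\eta*(-\xi)*(-\eta)$.

**Lemma I.3.** *For each $\delta>0$ there are $\delta'>0$, elements $x_1,\dots,x_r\in\mathfrak g$ and smooth fiber-preserving maps $u_1,\dots,u_r$ from the $\delta'$-disc bundle of ${\rm ad}\,P$ to ${\rm ad}\,P$, vanishing on the zero section, such that*
$$\xi=[u_1(\xi),x_1]_**\cdots*[u_r(\xi),x_r]_*\qquad\text{for }\xi\in\mathfrak g_W,\ \|\xi\|<\delta'.\tag{1.2}$$
*All $4r$ factors and all partial products have norm less than $\delta$. The same holds with $\chi x_j$ in place of $x_j$, whenever $\chi\in C^\infty(M,[0,1])$ equals $1$ near the support of $\xi$.*

**Proof.** Choose sections $x_j$ which span each fiber, and scale them to be small. In each fiber, the differential at $0$ of the map $(u_j)\mapsto[u_1,x_1]_**\cdots*[u_r,x_r]_*$ is
$$(u_j)\mapsto\sum_j(1-e^{{\rm ad}\,x_j})u_j .$$
Its image is $\sum_j[x_j,\mathfrak k]=\mathfrak k$. Restrict the map to a subbundle complementary to the kernel of this differential, and apply the inverse function theorem along the zero section. This gives the $u_j$, and the bounds hold after shrinking $\delta'$. The last assertion follows because $u_j(\xi)$ vanishes wherever $\xi$ does. ∎

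Since $G$ is generated by small exponentials, Lemma I.3 shows that $G$ is perfect. It also gives the group version of the familiar locality of cocycles on $\mathfrak g$ (cf. [JW13]).

**Lemma I.4.** *Let $\xi\in\mathfrak g_W$ be supported in an open set $U$. If $y\in G_W$ commutes with $\exp\eta$ for every $\eta$ supported in $U$, then $(\exp\xi,y)=\mathbf 1$.*

**Proof.** For large $k$, Lemma I.3 expresses $\exp(\xi/k)$ as a product of commutators of elements centralizing $y$. Now apply (C1). ∎

### Local splittings

**Definition I.5.** Let $U\subseteq M$ be open and let $\delta>0$ be small. A *local splitting over $U$ of size $\delta$* is a map
$$s\colon\{\xi\in\mathfrak g_W:{\rm supp}\,\xi\subseteq U,\ \|\xi\|<\delta\}\to E$$
such that $q(s(\xi))=\exp\xi$, and $s(\xi*\eta)=s(\xi)s(\eta)$ whenever $\xi$, $\eta$ and $\xi*\eta$ lie in its domain.

**Lemma I.6.** *If $s$ is a local splitting over $U$ of size $\delta$, then, with the data of Lemma I.3,*
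$$s(\xi)=\prod_{j=1}^r\big(\exp u_j(\xi),\exp x_j\big)\qquad\text{for }{\rm supp}\,\xi\subseteq U,\ \|\xi\|<\delta'.$$

**Proof.** Choose $\chi$ as in Lemma I.3 with support in $U$. Applying $s$ to (1.2) gives the formula with $\chi x_j$ in place of $x_j$. By Lemma I.4, lifts of $\exp((1-\chi)x_j)$ commute with lifts of $\exp u_j(\xi)$, so $\chi$ may be omitted. ∎

**Proposition I.7.** *If $E$ has local splittings over $U$ and over $V$, then it has one over $U\cup V$.*

**Proof.** By Lemma I.6, the given splittings $s_U,s_V$ agree on all sufficiently small elements supported in $U\cap V$.

For $y=\exp\eta$ with $\|\eta\|\le1$, the map $\xi\mapsto\tilde y^{-1}s_U(e^{{\rm ad}\,\eta}\xi)\tilde y$ is a local splitting over $U$, of a size independent of $\eta$. Lemma I.6 therefore gives
$$\tilde y\,s_U(\xi)\,\tilde y^{-1}=s_U(e^{{\rm ad}\,\eta}\xi)\tag{1.3}$$
for all $\xi$ in a ball independent of $\eta$.

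Let $\xi$ be small and supported in $U\cup V$. A partition of unity gives $\xi=\xi_1*\xi_2$ with $\|\xi_i\|\le\|\xi\|$, where $\xi_1$ is supported in $U$ and $\xi_2$ in $V$. Put $s(\xi):=s_U(\xi_1)s_V(\xi_2)$.

Suppose that $\xi=\xi_1'*\xi_2'$ is another decomposition into small elements supported in $U$ and $V$. Then $(-\xi_1)*\xi_1'=\xi_2*(-\xi_2')$ is small and supported in $U\cap V$, so both decompositions give the same value of $s$. Finally,
$$\xi*\eta=(\xi_1*e^{{\rm ad}\,\xi_2}\eta_1)*(\xi_2*\eta_2),$$
and (1.3) shows that $s(\xi*\eta)=s(\xi)s(\eta)$ for small $\xi,\eta$. ∎

## II. Bending flows

This section concerns only the finite-dimensional group $K$. We call $x\in\mathfrak k$ *regular* if its centralizer is a Cartan subalgebra. Choose $m=2l$ and $a_1,\dots,a_m\in\mathfrak k$ such that

- each of the families $a_1,\dots,a_l$ and $a_{l+1},\dots,a_m$ spans $\mathfrak k$;
- all $a_i$, and all $a_i+a_j$ with $i\ne j$, are regular.

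For $l\ge\dim\mathfrak k$, these are finitely many non-empty Zariski open conditions. Let $\mathfrak h_i$ be the centralizer of $a_i$.

For small $\varepsilon>0$ and $u=(u_1,\dots,u_m)$ in a fixed relatively compact identity neighborhood of $K^m$, put
$$X_i:=u_i\exp(\varepsilon a_i)u_i^{-1},\qquad \pi':=X_1\cdots X_l,\qquad\pi'':=X_{l+1}\cdots X_m,\qquad\pi:=\pi'\pi''.$$
For $i<j$ we further put
$$D_{ij}:=X_{i+1}\cdots X_{j-1},\qquad Y_{ij}:=X_iD_{ij}X_jD_{ij}^{-1},\qquad\eta_{ij}:=\log Y_{ij},$$
so that $X_i\cdots X_j=Y_{ij}D_{ij}$. All these are functions of $u$.

**Definition II.1.** The *basic flows* are the following local flows on $K^m$. Components which are not mentioned stay fixed.

- (F1) $u_i\mapsto u_i\exp(tH)$, where $H$ belongs to a fixed basis of $\mathfrak h_i$.
- (F2) $u_i\mapsto zu_i$ and $u_j\mapsto D_{ij}^{-1}zD_{ij}u_j$, where $i<j$ and $z=\exp(t\varepsilon^{-1}\eta_{ij})$.

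The flow (F1) fixes every $X_k$. The transformation (F2) fixes $D_{ij}$ and conjugates $Y_{ij}$ by $z$, which commutes with $Y_{ij}$. Hence it fixes $Y_{ij}$ as well, and it is indeed a flow. All basic flows preserve $\pi$.

**Lemma II.2.** *For all sufficiently small $\varepsilon>0$, the following assertions hold.*

1. *The maps $\pi'$, $\pi''$ and $\pi$ are submersions at $\mathbf 1$, and each $\eta_{ij}(\mathbf 1)$ is regular.*
2. *The generators of the basic flows, together with their pairwise brackets, span $\ker d\pi(\mathbf 1)$.*

**Proof.** Put $y_i:={\rm Ad}(u_i)a_i$. The maps $\varepsilon^{-1}\log\pi$ and $\varepsilon^{-1}\eta_{ij}$ extend smoothly to $\varepsilon=0$, where they become $\mu:=\sum_iy_i$ and $y_i+y_j$. The image of $d\mu(\mathbf 1)$ is $\sum_i[\mathfrak k,a_i]=\mathfrak k$. The same argument applies to $\pi'$ and $\pi''$. This proves (1).

The generators also extend smoothly to $\varepsilon=0$. For $\varepsilon>0$, they and their brackets are tangent to the fibers of $\pi$. By semicontinuity of the rank, it suffices to show that for $\varepsilon=0$ their span at $\mathbf 1$ contains $\ker d\mu(\mathbf 1)$.

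Consider the map $u\mapsto(y_1,\dots,y_m)$ to the product $\mathcal O$ of the adjoint orbits of the $a_i$. The kernel of its differential at $\mathbf 1$ is spanned by the generators of type (F1). For $\varepsilon=0$, the generator of (F2) projects to the vector field
$$\dot y_i=[y_j,y_i],\qquad\dot y_j=[y_i,y_j].$$
Use the Killing form $B$ to give $\mathcal O$ its Kirillov–Kostant–Souriau symplectic form. Up to sign, the above field is the Hamiltonian vector field of $B(y_i,y_j)$. For distinct $i,j,k$, the Poisson bracket of $B(y_i,y_j)$ and $B(y_j,y_k)$ is $\pm B([y_i,y_j],y_k)$.

Let $S\subseteq T_a\mathcal O$ be the span of the Hamiltonian vectors of all these quadratic and cubic functions at $a=(a_i)$. We have to show that $S\supseteq\ker d\mu(a)$. Since $\mu$ is the moment map of the diagonal action, $\ker d\mu(a)$ is the symplectic orthogonal of $T_a(K.a)$. It therefore suffices to show that the symplectic orthogonal of $S$ lies in $T_a(K.a)$.

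Let $v=(v_i)\in T_a\mathcal O\subseteq\mathfrak k^m$ belong to that orthogonal. Then $v$ annihilates the differentials of all our functions. It also annihilates those of the functions $B(y_i,y_i)$, which are constant on $\mathcal O$. Thus
$$B(v_i,a_j)+B(a_i,v_j)=0\qquad\text{for all }i,j.$$
As the $a_j$ span $\mathfrak k$, a relation $\sum c_ia_i=0$ implies $\sum c_iv_i=0$. Hence $v_i=\Delta a_i$ for a $B$-skew endomorphism $\Delta$ of $\mathfrak k$.

The cubic functions show that $\Delta$ annihilates the alternating form $B([\cdot,\cdot],\cdot)$. Therefore $\Delta$ is a derivation. As $\mathfrak k$ is semisimple, $\Delta$ is inner, and so $v\in T_a(K.a)$. ∎

We now deduce a version of Chow's theorem [Cho39] in which the times depend smoothly on the end points.

**Proposition II.3.** *Fix $\varepsilon$ as in Lemma II.2, an identity neighborhood $N\subseteq K^m$ and $\theta>0$. Then there exist an identity neighborhood $N'\subseteq N$, a number $\tau\in(0,\theta)$, basic flows $\Phi^k,\Psi^k$ for $k=1,\dots,d$, and smooth functions*
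$$t_k\colon\{(u,u')\in N'\times N':\pi(u)=\pi(u')\}\to(-\theta,\theta),\qquad t_k(\mathbf 1,\mathbf 1)=0,$$
*such that*
$$u'=\Theta^d_{t_d(u,u')}\circ\cdots\circ\Theta^1_{t_1(u,u')}(u),\qquad\text{where }\ \Theta^k_t:=\Phi^k_\tau\circ\Psi^k_t\circ\Phi^k_{-\tau}.$$
*All the flow lines traversed in this formula lie in $N$.*

**Proof.** If $V,V'$ generate the basic flows $\Phi,\Psi$, then $\tau^{-1}((\Phi_\tau)_*V'-V')\to-[V,V']$ as $\tau\to0$. Moreover, $(\Psi_\tau)_*V'=V'$. By Lemma II.2, the vectors $((\Phi_\tau)_*V')(\mathbf 1)$ therefore span $\ker d\pi(\mathbf 1)$ for all small $\tau>0$.

Fix such a $\tau$, choose a basis among these vectors, and let $\Theta^1,\dots,\Theta^d$ be the corresponding flows. The map
$$(u,t_1,\dots,t_d)\mapsto\big(u,\ \Theta^d_{t_d}\circ\cdots\circ\Theta^1_{t_1}(u)\big)$$
takes values in the set $\{(u,u'):\pi(u)=\pi(u')\}$, which is a manifold near $(\mathbf 1,\mathbf 1)$. Its differential at $(\mathbf 1,0)$ is bijective, and its local inverse provides the functions $t_k$. The remaining requirements hold if first $\tau$ and then $N'$ are chosen small enough. ∎

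## III. The splitting theorem

We now apply the flows of Section II pointwise on $M$.

**Theorem III.1.** *Let $E\to G_W$ be a central extension of abstract groups. If $M$ is covered by charts over which all symbols are trivial, then $E$ has a local splitting over $M$.*

**Proof.** Let $U$ be one of these charts and $U'\subseteq U$ a relatively compact open subset. By compactness and Proposition I.7, it suffices to find a local splitting over $U'$. Fix $\rho\in C_c^\infty(U,[0,1])$ with $\rho=1$ on $U'$.

We choose $\varepsilon$ as in Lemma II.2, and then $N$ and $\theta$, so small that (1.1) applies to all products formed below. Let $\mathfrak h_{ij}$ be the centralizer of the regular element $\eta_{ij}(\mathbf 1)$. The map $\mathfrak k\times\mathfrak h_{ij}\to\mathfrak k$, $(v,f)\mapsto e^{{\rm ad}\,v}f$, is a submersion at $(0,\eta_{ij}(\mathbf 1))$. After shrinking $N$, we thus have bounded smooth maps $v_{ij}\colon N\to\mathfrak k$ and $f_{ij}\colon N\to\mathfrak h_{ij}$ with
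$$\eta_{ij}=e^{{\rm ad}\,v_{ij}}f_{ij},\qquad v_{ij}(\mathbf 1)=0.\tag{3.1}$$

Call a smooth map $u\colon W\times U'\to N$ *admissible* if it equals $\mathbf 1$ outside $W\times L$ for some compact $L\subseteq U'$. We regard its components as the elements $u_i=\exp(\log u_i)$ of $G_W$. Fix lifts $e_i\in E$ of $\exp(\rho\varepsilon a_i)$ and put
$$\hat X_i:=\tilde u_ie_i\tilde u_i^{-1},\qquad\hat\pi':=\hat X_1\cdots\hat X_l,\qquad\hat\pi'':=\hat X_{l+1}\cdots\hat X_m,\qquad\hat\pi:=\hat\pi'\hat\pi''.$$

**Step 1: Invariance under basic flows.** Let $t\colon W\times U'\to(-\theta,\theta)$ be smooth and vanish outside $W\times L'$ for some compact $L'\subseteq U'$. Apply a basic flow to $u$ pointwise, with time $t$, and assume that the result is admissible. We claim that $\hat\pi$ does not change.

For (F1), the element $\hat X_i$ is multiplied by the symbol $\{tH,\rho\varepsilon a_i\}$, which is trivial.

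For (F2), put $\hat D:=\hat X_{i+1}\cdots\hat X_{j-1}$ and $\hat Y:=\hat X_i\hat D\hat X_j\hat D^{-1}$. Then $q(\hat Y)=\exp\eta$ for a small $\eta\in\mathfrak g_W$ which equals $\eta_{ij}(u)$ on $U'$. The flow fixes $\hat D$ and conjugates $\hat Y$ by $z:=\exp(t\varepsilon^{-1}\eta)$. Since $\hat X_i\cdots\hat X_j=\hat Y\hat D$, it multiplies $\hat\pi$ by the central element $(z,\exp\eta)$.

Choose $\chi\in C_c^\infty(U')$ with $\chi=1$ near $L'$. Both factors of $\exp\eta=\exp(\chi\eta)\exp((1-\chi)\eta)$ commute with $z$. By (C1) and Lemma I.4, we have $(z,\exp\eta)=(z,\exp\chi\eta)$. The function $v_{ij}(u)$ is compactly supported in $U'$, so we may conjugate by $\exp(-v_{ij}(u))\in G_W$. Now (3.1) and (C2) give
$$(z,\exp\chi\eta)=\{t\varepsilon^{-1}f_{ij}(u),\ \chi f_{ij}(u)\}=\mathbf 1 .$$

**Step 2: The lifted product depends only on the product.** Let $N'$ be as in Proposition II.3. Let $u,u'$ be admissible, with values in $N'$, and suppose that $\pi(u)=\pi(u')$ pointwise. We claim that $\hat\pi(u)=\hat\pi(u')$.

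Choose $\chi\in C_c^\infty(U',[0,1])$ with $\chi=1$ wherever $(u,u')\ne(\mathbf 1,\mathbf 1)$. Apply the $3d$ flows of Proposition II.3 successively, with the times $-\tau\chi$, $t_k(u,u')$ and $\tau\chi$. Where $\chi=1$, they carry $u$ to $u'$. Elsewhere $u=u'=\mathbf 1$ and $t_k=0$, so the flows cancel in pairs. All intermediate maps are admissible, and Step 1 applies.

**Step 3: The splitting.** Put $g:=\pi'(\mathbf 1)$, $h:=\pi''(\mathbf 1)$, $\hat g:=\hat\pi'(\mathbf 1)$ and $\hat h:=\hat\pi''(\mathbf 1)$. By Lemma II.2(1), there are smooth maps $b',b''$ from a $0$-neighborhood of $\mathfrak k$ to $K^l$, with $b'(0)=b''(0)=\mathbf 1$, such that
$$\pi'(b'(\xi))=\exp(\xi)\,g,\qquad\pi''(b''(\xi))=g^{-1}\exp(\xi)\,gh .$$
For small $\xi\in\mathfrak g_W$ supported in $U'$, the elements
$$s'(\xi):=\hat\pi'(b'(\xi))\,\hat g^{-1},\qquad s''(\xi):=\hat g\,\hat\pi''(b''(\xi))\,\hat h^{-1}\hat g^{-1}$$
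are lifts of $\exp\xi$, and $s'(0)=s''(0)=\mathbf 1$. We have
$$s'(\xi)s''(\eta)=\hat\pi\big(b'(\xi),b''(\eta)\big)(\hat g\hat h)^{-1},\qquad\pi\big(b'(\xi),b''(\eta)\big)=\exp(\xi*\eta)\,gh .$$
By Step 2, the product $s'(\xi)s''(\eta)$ depends only on $\xi*\eta$. Hence
$$s'(\xi)s''(\eta)=s'(\xi*\eta)=s''(\xi*\eta)$$
for small $\xi,\eta$. Thus $s'=s''$ near $0$, and this map is a local splitting over $U'$. ∎

**Corollary III.2** (Theorem C). *Let $G$ be simply connected. For any cover of $M$ by charts, $H_2(G)$ is generated by the symbols over these charts. In particular, it is divisible.*

**Proof.** As $G$ is perfect, it has a universal central extension. This extension is perfect and has kernel $H_2(G)$ [Mil71, §5]. Let $E$ be its quotient by the subgroup generated by the symbols. By Theorem III.1 and Theorem A.1, the extension $E$ splits. A perfect split central extension has trivial kernel, which proves the first assertion. The second follows from $\{f,f'\}=\{f/k,f'\}^k$. ∎

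**Corollary III.3.** *Every extension of the abstract group $G$ by a finite group $N$ is a Lie group extension.*

**Proof.** The group $G$ is generated by divisible subgroups, so it maps trivially to the finite group ${\rm Out}(N)$. Hence the centralizer of $N$ is a central extension of $G$ by $Z(N)$. Its symbols are divisible elements of a finite group, hence trivial. By Theorem III.1 it has a section whose cocycle is trivial near $(\mathbf 1,\mathbf 1)$. Now apply Theorem A.2. ∎

## IV. Automatic smoothness

In this section $n\ge2$, and $A$ is an open subgroup of ${\rm Aut}(P)$. We consider a central extension $q\colon E\to G$ to which the action of $A$ lifts, and we write its kernel $Z$ additively.

**Lemma IV.1.** *Let $f,f'\in\mathfrak g_W$ be supported in a chart $U$, with values in a Cartan subalgebra $\mathfrak h$. If $Z$ is a smooth $A$-module, then*
$$W\to Z,\qquad w\mapsto\{f(w),f'(w)\}$$
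*is smooth. If $A$ acts trivially on $Z$, then this map vanishes.*

**Proof.** By biadditivity, it suffices to consider $\langle F,F'\rangle:=\{Fa,F'b\}$. Here $a,b\in\mathfrak h$ are fixed, and $F,F'$ are smooth families of real functions supported in a compact set $L\subseteq U=\mathbb R^n$.

Let $\psi$ be a diffeomorphism of $U$ which is isotopic to the identity with compact support. Through the trivialization it defines an element of $A$. Writing $\psi^*$ for the action of the inverse of this element on $Z$, we obtain from (C2)
$$\psi^*\langle F,F'\rangle=\langle F\circ\psi,F'\circ\psi\rangle .$$

Choose $\chi\in C_c^\infty(U)$ with $\chi=1$ on $L$. Locally on $W$, there is a constant $c$ with $|\partial_1F'|<c$. Then
$$\psi(x):=(x_1+c^{-1}F'(x),x_2,\dots,x_n)$$
is a smooth family of diffeomorphisms of the above kind. They are supported in $L$, so they preserve $\chi$. The function $h:=c\chi x_1$ does not depend on $w$ and satisfies $h\circ\psi-h=F'$. Hence
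$$\langle F,F'\rangle=\psi^*\langle F\circ\psi^{-1},h\rangle-\langle F,h\rangle .\tag{4.1}$$

It remains to consider $\langle F,h\rangle$ for an arbitrary smooth family $F$ supported in $L$. Locally on $W$, choose $c'$ with $|\partial_2F|<c'$, and put
$$\varphi(x):=(x_1,\,x_2+c'^{-1}F(x),\,x_3,\dots,x_n),\qquad k:=c'\chi x_2 .$$
Then $k\circ\varphi-k=F$ and $h\circ\varphi=h$. Therefore
$$\langle F,h\rangle=\varphi^*\langle k,h\rangle-\langle k,h\rangle ,\tag{4.2}$$
where $\langle k,h\rangle\in Z$ does not depend on $w$. Both assertions follow from (4.1) and (4.2). ∎

**Theorem IV.2** (Theorem A).

1. *If $Z$ is a smooth $A$-module, then $E$ has a unique structure of a Lie group extension of $G$ by $Z$, and $A$ acts smoothly on $E$.*
2. *If $A$ acts trivially on $Z$ and $G$ is simply connected, then $E$ splits.*

**Proof.** Assertion (2) follows from Lemma IV.1, Theorem III.1 and Theorem A.1. We prove (1).

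*Existence.* Let $O\subseteq\mathfrak g$ be a small open $\|\cdot\|$-ball around $0$, and put $W:=O\times O$. The group
$$E_W:=\{e\colon W\to E\ :\ q\circ e\text{ is smooth}\}\big/C^\infty(W,Z)$$
is a central extension of $G_W$ by $Z^W/C^\infty(W,Z)$. By Lemma IV.1, all its symbols are trivial. Theorem III.1 gives a local splitting $s$ of $E_W$ over $M$, of some size $\delta$.

With the data of Lemma I.3 for this $\delta$, define
$$\sigma(\xi):=\prod_{j=1}^r\big(\exp u_j(\xi),\exp x_j\big)\in E\qquad\text{for }\xi\in\mathfrak g,\ \|\xi\|<\delta'.\tag{4.3}$$
Then $q(\sigma(\xi))=\exp\xi$ and $\sigma(0)=\mathbf 1$. By Lemma I.6, $s(\zeta)$ is the class of $\sigma\circ\zeta$ for each small $\zeta\in\mathfrak g_W$.

Let $p_1,p_2\in\mathfrak g_W$ be the two projections $W\to\mathfrak g$. For small $t>0$ we have $s(tp_1)s(tp_2)=s(tp_1*tp_2)$. By the definition of $E_W$, this says that
$$(\xi,\eta)\mapsto\sigma(\xi)\sigma(\eta)\sigma(\xi*\eta)^{-1}\in Z$$
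is smooth on $tO\times tO$. Extend $\sigma\circ\log$ from a small identity neighborhood to a section of $q$. Theorem A.2 now provides the Lie group structure.

*Uniqueness.* In any central Lie group extension, the commutator map $G\times G\to E$ is smooth, since it can be computed with smooth local lifts. By (4.3), $\sigma$ is therefore smooth for every such structure on $E$. Hence $(z,\xi)\mapsto z\sigma(\xi)$ is a local diffeomorphism at the identity, and this determines the structure.

*Smoothness of the action.* By (C2),
$$\varphi.(z\sigma(\xi))=(\varphi.z)\prod_j\big(\varphi.\exp u_j(\xi),\ \varphi.\exp x_j\big),$$
which is smooth in $(\varphi,z,\xi)$. So the action is smooth on $A\times V$ for an open identity neighborhood $V\supseteq Z$ of $E$. As $G$ is connected, $V$ generates $E$, so all orbit maps are smooth. The relation $\varphi.(ev)=(\varphi.e)(\varphi.v)$ then gives smoothness on $A\times eV$ for every $e\in E$. ∎

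### Applications

A crossed module $\alpha\colon H\to A$ of Lie groups is *smooth* in the sense of [Ne07, Def. III.1] if $A$ acts smoothly on $H$, the image of $\alpha$ is a split Lie subgroup, and $H$ is a Lie group extension of this image by $\ker\alpha$.

**Corollary IV.3.** *Let $\alpha\colon H\to{\rm Aut}(P)$ be a crossed module of abstract groups with image ${\rm Gau}(P)_0$. If $\ker\alpha$ is a smooth ${\rm Aut}(P)$-module, then its Lie group structure extends uniquely to one on $H$ for which $\alpha$ is a smooth crossed module.*

**Proof.** The crossed module axioms make $H$ an equivariant central extension of ${\rm Gau}(P)_0$, so Theorem IV.2 applies. ∎

For non-abelian kernels, recall that a Lie subgroup is *initial* if every smooth map into the ambient group with values in the subgroup is smooth as a map into the subgroup.

**Corollary IV.4.** *Let $N$ be a Lie group whose center is an initial Lie subgroup. Let $\hat G$ be an abstract extension of $G$ by $N$ with trivial outer action. Suppose that the action of $A$ lifts to $\hat G$ and is smooth on $N$. Then $\hat G$ is a Lie group extension.*

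**Proof.** The centralizer of $N$ in $\hat G$ is an equivariant central extension of $G$ by the smooth $A$-module $Z(N)$. Theorem IV.2 gives it a section with locally smooth cocycle, and Theorem A.2 applies to $\hat G$. ∎

**Remark IV.5.** (a) Let $K$ be connected with finite center. By [JW13, Thm. 1.2], ${\rm Gau}(P)_0$ has a central Lie group extension which is universal for kernels modeled on Mackey complete spaces. For such kernels, Theorem IV.2 shows that every equivariant abstract extension by a smooth module is a push-forward of this single extension along a smooth homomorphism.

(b) For simply connected $G$, Lemma IV.1 and Corollary III.2 give $H_2(G)_A=0$. Suppose that $P$ is trivial. Since $G$ is perfect, the Lyndon–Hochschild–Serre spectral sequence yields
$$H_2(G\rtimes{\rm Diff}(M)_0)\cong H_2({\rm Diff}(M)_0).$$

**Example IV.6.** Equivariance cannot be dropped. Let $K={\rm SL}_3(\mathbb C)$ and $P=M\times K$. Since $H_2(K)\cong K_2(\mathbb C)\ne0$ ([Ma69], [Mil71]), there is a non-split abstract central extension of $K$ by the circle group. Pull it back to $G$ by evaluation at a point. If the result were a Lie group extension, its restriction to the constant maps would be a central Lie group extension of the simply connected semisimple group $K$. It would therefore split, a contradiction.

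## V. Loop groups

In this section $M=\mathbb S^1=\mathbb R/\mathbb Z$, and $K$ is compact, simple and simply connected. Then $G=LK$ is connected and simply connected. Formula (4.2) needs a second coordinate. In its absence, one invariant of the symbols survives.

Fix a Cartan subalgebra $\mathfrak t$. Let $H\in\mathfrak t$ be the coroot of a long root, scaled so that $\gamma(t):=\exp(tH)$ has minimal period $1$. Let $\kappa$ be the invariant inner product with $\kappa(H,H)=2$. The basic extension $\widehat{LK}$ is a central Lie group extension by $\mathbb R/\mathbb Z$ with Lie algebra cocycle $\int\kappa(\xi,d\eta)$ [PS86, §4.4]. Its symbols are therefore
$$\{f,f'\}=\int\kappa(f,df')\ \ {\rm mod}\ \mathbb Z.\tag{5.1}$$

Put $D:={\rm Diff}_+(\mathbb S^1)$ and $Z:=H_2(LK)_D$. Let $E$ be the corresponding quotient of the universal central extension. Then $D$ acts on $E$ and fixes $Z$ pointwise. As charts we use open arcs with the given trivialization. All Cartan subalgebras are conjugate under constant loops, so by Corollary III.2 the $\mathfrak t$-valued symbols generate $Z$.

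**Lemma V.1.** *There is a surjective homomorphism $\phi\colon\mathbb R\to Z$ such that $\{f,f'\}=\phi\big(\int\kappa(f,df')\big)$ for all $\mathfrak t$-valued $f,f'$ supported in a common arc.*

**Proof.** Identify the arc with $\mathbb R$, preserving the orientation, and write $x$ for the coordinate. For $a,b\in\mathfrak t$ put $\langle F,F'\rangle:=\{Fa,F'b\}$.

By Lemma I.4, this depends on $F'$ only near the support of $F$. So it is defined for $F\in C_c^\infty(\mathbb R)$ and all $F'\in C^\infty(\mathbb R)$. It is invariant under every increasing diffeomorphism of $\mathbb R$, since on any compact set such a map agrees with a compactly supported one.

As in the proof of Lemma IV.1, every $F$ has the form $h\circ\psi-h$ with $h\in C_c^\infty(\mathbb R)$. Hence $\langle F,c\rangle=0$ for constants $c$. It follows that $F\mapsto\langle F,x\rangle$ is invariant under translations. By Lemma A.3,
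$$\langle F,x\rangle=\phi_{ab}\Big(\int F\,dx\Big)$$
for a homomorphism $\phi_{ab}\colon\mathbb R\to Z$.

For $F'\in C_c^\infty(\mathbb R)$ and a large integer $k$, the map $\psi:=x+F'/k$ is a diffeomorphism, and
$$\langle F,\psi\rangle=\langle F\circ\psi^{-1},x\rangle=\phi_{ab}\Big(\int F\,d\psi\Big).$$
Subtracting $\langle F,x\rangle$ and multiplying by $k$, we get $\langle F,F'\rangle=\phi_{ab}(\int F\,dF')$.

This formula shows that $\phi_{ab}(t)$ is additive in $a$ and in $b$, and that
$$\phi_{\lambda a,b}(t)=\phi_{ab}(\lambda t)=\phi_{a,\lambda b}(t)\qquad\text{for }\lambda\in\mathbb R.$$
So $\Phi(a\otimes b):=\phi_{ab}(1)$ defines a homomorphism $\Phi\colon\mathfrak t\otimes_{\mathbb R}\mathfrak t\to Z$ with $\{f,f'\}=\Phi(\int f\otimes df')$. By $D$-invariance, $\Phi$ does not depend on the arc.

By (C2), $\Phi$ is invariant under the Weyl group $\mathcal W$. Hence
$$\Phi(v)=\sum_{w\in\mathcal W}\Phi\big(w.v/|\mathcal W|\big),$$
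so $\Phi$ factors through the projection onto $(\mathfrak t\otimes\mathfrak t)^{\mathcal W}$. As $\mathfrak k$ is simple, this space is one-dimensional, and the projection is a multiple of $\kappa$. This gives $\phi$. It is surjective because the symbols generate $Z$. ∎

**Lemma V.2.** $\phi(1)=0$.

**Proof.** Let $f$ be $\mathfrak t$-valued and supported in an arc. Choose a real lift $t$ of the standard coordinate on this arc, and a function $\chi$ supported in the arc with $\chi=1$ near the support of $f$. The loop $\exp(-\chi tH)\gamma$ is trivial near the support of $f$. By (C1), Lemma I.4 and integration by parts,
$$(\gamma,\exp f)=\{\chi tH,f\}=-\phi\Big(\int\kappa(H,f)\,dt\Big).$$
The outer terms are additive in $f$, so they agree for all $f\in C^\infty(\mathbb S^1,\mathfrak t)$. For the constant $f=H/2$ we obtain $(\gamma,\exp(H/2))=-\phi(1)$.

The loop $\gamma$ has values in the subgroup $K_1\cong{\rm SU}_2$ belonging to our root, and $\exp(H/2)$ is central in $LK_1$. Since $LK_1$ is perfect, (C1) shows that $(\gamma,\exp(H/2))$ is trivial. ∎

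**Theorem V.3** (Theorem B). *The basic extension induces an isomorphism $H_2(LK)_D\cong\mathbb R/\mathbb Z$. Consequently, let $Z'\hookrightarrow E'\twoheadrightarrow LK$ be an abstract central extension to which the action of $D$ lifts, fixing $Z'$ pointwise. Then $E'$ is the push-forward of $\widehat{LK}$ along a unique group homomorphism $\mathbb R/\mathbb Z\to Z'$.*

**Proof.** As $LK$ is perfect, its central extensions by $Z'$ are classified by ${\rm Hom}(H_2(LK),Z')$, and the classifying homomorphism maps symbols to symbols.

By (5.1) and Corollary III.2, the homomorphism classifying $\widehat{LK}$ is $D$-invariant. It thus induces a map $\beta\colon Z\to\mathbb R/\mathbb Z$, and $\beta\circ\phi$ is the quotient map $\mathbb R\to\mathbb R/\mathbb Z$. Lemmas V.1 and V.2 show that $\beta$ is bijective. The homomorphism classifying $E'$ is also $D$-invariant, so it factors uniquely through $\beta$. ∎

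**Remark V.4.** If $Z'$ is a Lie group, then $E'$ is a Lie group extension exactly when the homomorphism $\mathbb R/\mathbb Z\to Z'$ is smooth. Indeed, the symbols of a Lie group extension are smooth, and a smooth homomorphism carries a locally smooth cocycle to a locally smooth one. So the only non-smooth invariant extensions of $LK$ come from non-smooth homomorphisms of the central circle.

## Appendix. Three auxiliary results

**Theorem A.1** ([Ch46, Ch. II, §VII]). *Let $\Gamma$ be a connected, locally connected, simply connected topological group and $V$ a connected symmetric open identity neighborhood. Let $s$ be a map from $V$ to an abstract group with $s(xy)=s(x)s(y)$ whenever $x,y,xy\in V$. Then $s$ extends to a homomorphism on $\Gamma$.*

**Theorem A.2** ([Ne07, Prop. II.8 and Lemma II.9]). *Let $\hat G$ be an abstract extension of a connected Lie group $G$ by a Lie group $N$. Let $\sigma\colon G\to\hat G$ be a section with $\sigma(\mathbf 1)=\mathbf 1$ whose values centralize $N$. Suppose that the map $(x,y)\mapsto\sigma(x)\sigma(y)\sigma(xy)^{-1}\in N$ is smooth near $(\mathbf 1,\mathbf 1)$. Then $\hat G$ carries the structure of a Lie group extension for which $\sigma$ is smooth near $\mathbf 1$.*

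The last fact is due to Meisters [Me71]. We include the short proof.

**Lemma A.3.** *If $F\in C_c^\infty(\mathbb R)$ has integral zero, then there are $F_1,F_2\in C_c^\infty(\mathbb R)$ with*
$$F(x)=F_1(x+1)-F_1(x)+F_2(x+\sqrt2)-F_2(x).$$

**Proof.** The periodization $\overline F(x):=\sum_{k\in\mathbb Z}F(x+k)$ has mean zero. There is $c>0$ with $|e^{2\pi ik\sqrt2}-1|\ge c/|k|$ for all integers $k\ne0$. Fourier expansion therefore gives a smooth $1$-periodic function $\Theta$ with $\Theta(x+\sqrt2)-\Theta(x)=\overline F(x)$.

Choose $F_2\in C_c^\infty(\mathbb R)$ with periodization $\Theta$. Then $R(x):=F(x)-F_2(x+\sqrt2)+F_2(x)$ has periodization zero. Hence $F_1(x):=-\sum_{k\ge0}R(x+k)$ has compact support and satisfies $F_1(x+1)-F_1(x)=R(x)$. ∎
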